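\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cores}{\mathrm{cores}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sY}{\mathcal{Y}}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
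\numberwithin{equation}{section}

\begin{document}
\title{Elements of Sha whose index exceeds their period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassels proved that the index of an everywhere locally soluble genus one curve over a number field equals its period. Agashe and Stein asked whether, in the same way, an element of order $n$ in the Shafarevich-Tate group of any abelian variety splits over an extension of degree $n$. We show that the answer is negative for every $n\geq 2$ and in every dimension $g\geq 2$: there are such elements, on geometrically simple abelian varieties, for which every splitting field has degree divisible by $n^2$. We also determine the possible periods and indices of a product of two everywhere locally soluble genus one curves, and we give an explicit product over $\QQ$ with period $2$ and index $4$.
\end{abstract}
\maketitle

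\section{Introduction}

Let $A$ be an abelian variety over a field $k$ of characteristic zero and let $X$ be a torsor under $A$, with class $\xi\in H^1(k,A)$. Following Lang and Tate \cite{LT}, one attaches two integers to $X$. The \emph{period} is the order of $\xi$. The \emph{index} is the greatest common divisor of the degrees of the finite extensions $L/k$ with $X(L)\neq\emptyset$ or, equivalently, the least positive degree of a zero-cycle on $X$. The period divides the index. We are concerned with the question whether they agree when $k$ is a number field and $X$ has points everywhere locally, that is, when $\xi\in\Sha(A/k)$.

For elliptic curves they do, by a theorem of Cassels \cite{Ca4}. The local hypothesis is needed here \cite{Ca5,CS}. Agashe and Stein used Cassels' theorem to bound visibility dimensions, and they recorded as an open problem whether elements of $\Sha(A/k)[n]$ split over an extension of degree $n$ when $\dim A>1$ \cite[Remark~2.5]{AS}. Clark \cite{Cl} proved that degree at most $g!\,n^g$ suffices for strongly principally polarized $A$ of dimension $g$. He also constructed torsors of prime period $p$ and index at least $p^g$, but their index is forced by a single completion, so they do not lie in $\Sha$. Logan and van Luijk \cite{LvL} found locally soluble $2$-coverings of abelian surfaces whose Kummer quotients have no rational points. This bears on quadratic points, but it does not determine the index. Finally, the locally constant Brauer classes, which account for the whole Brauer-Manin obstruction to rational points on $X$ \cite{Cr}, give no obstruction to zero-cycles of degree equal to the period.

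In the present paper we show that period and index can differ on $\Sha$. For all $n\geq2$ and $g\geq2$ we construct a geometrically simple abelian variety of dimension $g$ over a number field, with an element of $\Sha$ of period $n$ and index divisible by $n^2$ (Theorem~\ref{thm:main}). If the dimension is left free, there are elements with this period and this divisibility over every number field. For products of two locally soluble genus one curves, we show that period $P$ and index $I$ occur exactly when $P\mid I\mid P^2$. None of this assumes the finiteness of $\Sha$. The exponent $2$ is the largest that the Brauer-Manin obstruction can produce, in any dimension (Proposition~\ref{prop:upper}). The last section contains an example over $\QQ$ that can be checked by hand.

\section{Pairings and zero-cycles}\label{sec:pairings}

Throughout this section, $k$ is a number field, $A$ is an abelian variety over $k$ and $n\geq2$. For a field $F\supset k$ we write $G_F$ for its absolute Galois group and $\kappa:A(F)\to H^1(F,A[n])$ for the Kummer map. The $n$-Selmer group is denoted by $\Sel_n(A/k)$.

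\begin{definition}
A bilinear, Galois equivariant pairing $e:A[n]\times A[n]\to\mu_n$ is \emph{admissible} if for every place $v$ of $k$ and every finite extension $F/k_v$ we have
\[\kappa(P)\cup_e\kappa(Q)=0\text{ in }\Br(F)\qquad\text{for all }P,Q\in A(F).\]
We associate to $e$ the alternating pairing $\omega(x,y)=e(x,y)/e(y,x)$.
\end{definition}

For cohomology classes $a,a'$ of degree one we have $a\cup_\omega a'=a\cup_e a'+a'\cup_e a$.

Fix an admissible pairing $e$. Let $\eta\in H^1(k,A[n^2])$ be a class whose image $\delta$ under $n:A[n^2]\to A[n]$ lies in $\Sel_n(A/k)$. The image of $\eta$ in $H^1(k_v,A)$ is then killed by $n$, so it is also the image of some $\epsilon_v\in H^1(k_v,A[n])$. We define
\begin{equation}\label{eq:f}
f_\eta:\Sel_n(A/k)\to\tfrac1n\ZZ/\ZZ,\qquad f_\eta(s)=\sum_v\inv_v(\epsilon_v\cup_\omega s).
\end{equation}
Two choices of $\epsilon_v$ differ by a Kummer class, so by admissibility each term is independent of the choice. For almost all $v$ we can take $\epsilon_v=0$. Note that $f_\eta$ is additive in $\eta$.

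\begin{remark}
Formula \eqref{eq:f} is modelled on the Cassels-Tate pairing; see \cite{MS} for that pairing on general finite modules. The example to keep in mind is $A=E_1\times E_2$, where $E_1$ and $E_2$ are elliptic curves with isomorphic $n$-torsion, as in the theory of visibility \cite{CM}, and $e$ pairs the first factor with the second. Admissibility then says that the local Kummer images agree, as they do for the Selmer companions of Mazur and Rubin \cite{MRcomp}, and $f_\eta$ compares the Cassels-Tate pairings of the two curves. The Brauer classes in the next proof are cup products of the kind studied by Skorobogatov and Zarhin \cite{SZ}.
\end{remark}

\begin{prop}\label{prop:obs}
Let $X$ be the torsor under $A$ determined by $\delta$. If $X$ has a zero-cycle of degree $mn$, then $m f_\eta(\delta)\in f_\eta(\kappa(A(k)))$.
\end{prop}

\begin{proof}
We represent $\eta$ by a cocycle, put $\delta=n\eta$, and view $X$ as $A(\kbar)$ with the Galois action $\sigma*R=\sigma R-\delta(\sigma)$. For a field $L\supset k$ we then have
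\[X(L)=\{R\in A(\overline L):\sigma R-R=\delta(\sigma)\text{ for all }\sigma\in G_L\}.\]
For $R\in X(L)$, choose $R'$ with $nR'=R$ and let $\theta(R)\in H^1(L,A[n])$ be the class of $\sigma\mapsto\eta(\sigma)-(\sigma R'-R')$. Up to sign, this is the fibre at $R$ of the covering $n:X'\to X$, where $X'$ is the twist of $A$ by $\eta$. The classes $\theta(R)$ and $\eta$ have the same image in $H^1(L,A)$. Furthermore, $nR\in A(L)$, and for $P\in A(L)$ we have
\begin{equation}\label{eq:theta}
\theta(R+P)=\theta(R)-\kappa(P),\qquad\kappa(nR)=\delta.
\end{equation}

Let $z=\sum m_xx$ be a zero-cycle of degree $mn$ and let $Z\in A(\kbar)$ be the sum of its geometric points, counted with multiplicity. Then $\sigma Z-Z=mn\,\delta(\sigma)=0$, so $Z\in A(k)$. Put $s=\kappa(Z)-m\delta$ and
\[B=\sum_x m_x\,\cores_{k(x)/k}\bigl(\theta(x)\cup_e\theta(x)\bigr)\in\Br(k).\]

Fix a place $v$, choose $R_v\in X(k_v)$ and take $\epsilon_v=\theta(R_v)$. Over $k_v$ we write $z=\sum m_yy$ and $y=R_v+P_y$, with $P_y\in A(k_v(y))$. The traces to $k_v$ satisfy $\sum m_y\mathrm{Tr}(P_y)=Z-m(nR_v)$. Hence \eqref{eq:theta} gives $\sum m_y\,\cores\,\kappa(P_y)=s$ in $H^1(k_v,A[n])$. By \eqref{eq:theta} and admissibility,
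\[\theta(y)\cup_e\theta(y)=\epsilon_v\cup_e\epsilon_v-\epsilon_v\cup_\omega\kappa(P_y).\]
The projection formula now shows that the image of $B$ in $\Br(k_v)$ is
\[mn\,(\epsilon_v\cup_e\epsilon_v)-\epsilon_v\cup_\omega s=-\epsilon_v\cup_\omega s.\]
The local invariants of $B$ sum to zero, so $f_\eta(s)=0$.
\end{proof}

\begin{cor}\label{cor:obs}
Suppose that $f_\eta$ vanishes on $\kappa(A(k))$ and that $f_\eta(\delta)$ has order $n$. Then $X$ has period $n$ and its index is divisible by $n^2$.
\end{cor}

\begin{proof}
If $d$ kills the class of $X$, then $d\delta\in\kappa(A(k))$, so $n\mid d$. Hence the period is $n$ and the index is $mn$ for some $m$. Proposition~\ref{prop:obs} gives $n\mid m$.
\end{proof}

To apply this we need an admissible pairing that does not come from a line bundle, and we need Selmer classes together with some control of the Mordell-Weil group. We deal with these in the next two sections.

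\section{Suitable abelian varieties}\label{sec:suitable}

\begin{definition}\label{def:suitable}
Let $k$ be a number field containing $\mu_{n^2}$, let $A/k$ be a principally polarized abelian variety and let $e$ be an admissible pairing on $A[n]$. We call $(k,A,e)$ \emph{suitable for $n$} if the following hold.
\begin{enumerate}
\item[(S1)] The group $\Gal(k(A[n])/k)$ is generated by an element $\rho$ such that $\rho-1$ is invertible on $A[n]$.
\item[(S2)] There are $\gamma\in G_k$, acting trivially on $A[n]$, and $b,b'\in A[n^2]$ such that $\gamma b'=b'$ and $\omega(\gamma b-b,\,nb')$ has order $n$.
\end{enumerate}
\end{definition}

By taking primary components we see that a triple suitable for $n$ gives one suitable for $n'$, with the same $k$ and $A$, whenever $n=n'n''$ with $\gcd(n',n'')=1$.

We will obtain admissibility at the bad places from toric reduction. If $A$ has split toric reduction over a non-archimedean local field $F$, then $A(\overline F)=T(\overline F)/\Lambda$ for a split torus $T$ and a lattice $\Lambda\subset T(F)$. We call $T[n]$ the \emph{toric part} of $A[n]$. For a finite extension $F'/F$ we have $H^1(F',\Lambda)=0$, so all points of $A(F')$ lift to $T(F')$. Therefore all Kummer classes over $F'$ come from $H^1(F',T[n])$.

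\begin{lemma}\label{lem:toric}
Let $F$ be a non-archimedean local field of characteristic zero and let $\ell$ be an odd prime different from its residue characteristic. Let $A_0/F$ have split toric reduction and $A_0[\ell]\subset A_0(F)$. Then there is a multiple $N$ of $n^2$ with the following property. If $A/F$ is an abelian variety and $\iota:A[N]\to A_0[N]$ is a $G_F$-isomorphism, then $A$ has split toric reduction and $\iota$ identifies the toric parts of $A[n]$ and $A_0[n]$.
\end{lemma}

\begin{proof}
Let $g=\dim A_0$. Choose $j\geq1$ and $\sigma$ in the inertia group such that $(\sigma-1)A_0[\ell^j]$ needs $g$ generators. Let $w$ be the number of roots of unity in $F$ and put $N=n^2\ell^jw$.

We use standard facts from \cite{SGA}. Since $A[\ell]$ is rational, $A$ is semistable by Raynaud's criterion. The group $(\sigma-1)A[\ell^j]$ lies in the $\ell^j$-torsion of the torus of the reduction, so this torus has dimension $g$. The Galois group acts on its cocharacter lattice through a finite group, and trivially modulo $\ell$. Hence the torus is split.

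Finally, $G_F$ acts on $T[N]$ through the cyclotomic character and trivially on $A[N]/T[N]$. So the group generated by all $(\sigma'-1)A[N]$, for $\sigma'\in G_F$, lies between $wT[N]$ and $T[N]$. Its $n$-torsion subgroup is $T[n]$, which is therefore determined by the module $A[N]$.
\end{proof}

We also need the following case of a theorem of Moret-Bailly \cite[Th\'eor\`eme~1.3]{MB}. Let $k_0$ be a number field, $\Sigma$ a finite set of finite places, and $\sY$ a smooth quasi-projective scheme over the ring of $\Sigma$-integers, with geometrically irreducible fibres. For $v\in\Sigma$, let $L_v/k_{0,v}$ be a finite Galois extension and let $\Omega_v\subset\sY(L_v)$ be non-empty, open and Galois stable. Then there are a finite extension $k/k_0$ and a point $y\in\sY(k)$, integral away from $\Sigma$, such that for $v\in\Sigma$ every $k_0$-embedding $k\to\overline{k_{0,v}}$ has image in $L_v$ and takes $y$ into $\Omega_v$.

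\begin{prop}\label{prop:suitable}
Let $n,g\geq2$ and let $k_0$ be a number field. There is a triple $(k,A,e)$, suitable for $n$, with $k\supset k_0$ and $\dim A=g$. We can take $A$ to be geometrically simple, or we can take it to be a product of elliptic curves.
\end{prop}

\begin{proof}
Replacing $n=2$ by $n=6$, we assume that $n\geq3$. Fix an odd prime $\ell\nmid n$. We enlarge $k_0$ so that it contains $\mu_{n^2\ell}$ and has an everywhere unramified cyclic extension of degree $6$ in which the places dividing $n$ split completely. To do so, start from any cyclic extension of degree $6$. By weak approximation and Krasner's lemma, there is a base change that absorbs its completions at the ramified places and at the places dividing $n$, and in which some inert place splits completely.

Let $V=(\ZZ/n)^2$, with a perfect alternating pairing $[\,,\,]:V\times V\to\mu_n$. We let a generator of the cyclic Galois group act on $V$ by
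\[\rho=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.\]
This matrix has order $6$ and $\det\rho=\det(\rho-1)=1$. Put $M=V^g$, with the product pairing, and define $e(x,y)=[x_1,y_2]$ for $x,y\in M$. Let $V_0\subset V$ be spanned by the first basis vector. Then $e$ is Galois equivariant and trivial on $V_0^g\times V_0^g$.

For the geometrically simple case, let $\sY$ be the moduli scheme over $\mathcal O_{k_0}[1/n]$ of principally polarized abelian varieties with a symplectic isomorphism $A[n]\simeq M$. For the other case, let $\sY$ be the $g$-th power of the corresponding modular curve for $V$. In both cases $\sY$ is smooth and quasi-projective with geometrically irreducible fibres \cite{FC}. We impose three kinds of local conditions.

First, choose a place $\fp_0\nmid n\ell$ at which $V$ is trivial, and let $\Sigma_0$ consist of $\fp_0$ and the places dividing $n$. For $v\in\Sigma_0$, with uniformizer $\pi$, consider the product $A_v$ of the Tate curves
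\[E_1=\GG_m/\pi^{n\ell\ZZ},\qquad E_2=\dots=E_g=\GG_m/\pi^{n^2\ell\ZZ}.\]
Choose symplectic isomorphisms $E_i[n]\simeq V$ taking $\mu_n$ to $V_0$. Let $N$ be given by Lemma~\ref{lem:toric} for $A_v$. We put $L_v=k_{0,v}$ and let $\Omega_v$ consist of the $A$ admitting a Galois isomorphism $A[N]\simeq A_v[N]$ that is compatible with the identifications with $M$. This set contains $A_v$. It is open, because it is the image of the $L_v$-points of an \'etale scheme over $\sY$.

Second, choose a place $\fp_1\nmid n$ with Frobenius element $\rho$. By the Lang-Weil estimates and Hensel's lemma, $\sY$ has integral points over $k_{0,\fp_1}$ if the norm of $\fp_1$ is large. We put $L_{\fp_1}=k_{0,\fp_1}$ and let $\Omega_{\fp_1}$ be the set of these points.

Third, in the geometrically simple case only, choose a further place $\fp_2\nmid n$. Over the algebraic closure of its residue field there is a simple abelian variety of dimension $g$ \cite{HZ}, and after an isogeny it is principally polarized. We let $\Omega_{\fp_2}$ be the set of integral points with geometrically simple reduction, over an unramified extension $L_{\fp_2}$ large enough for this set to be non-empty.

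Moret-Bailly's theorem gives $A/k$ with $A[n]\simeq M$, of the required type, and with good reduction away from $\Sigma_0$. The condition at $\fp_1$ ensures (S1). The field $k$ has no real places. At a finite place not above $\Sigma_0$ the Kummer classes are unramified over every extension, so their cup products vanish. At a place above $\Sigma_0$ they come from $V_0^g$, by Lemma~\ref{lem:toric}. Hence $e$ is admissible.

It is enough to check (S2) for $A_{\fp_0}$. Let $\gamma$ be an element of the inertia group that multiplies $\pi^{1/n}$ by a primitive $n$-th root of unity. Take $b=\pi^{\ell/n}\in E_1[n^2]$ and $b'=\pi^\ell\in E_2[n^2]$. Then $\gamma b'=b'$, the point $\gamma b-b$ generates $V_0$ in the first factor, and $nb'$ generates $V/V_0$ in the second. So $\omega(\gamma b-b,nb')$ has order $n$.
\end{proof}

\section{Selmer classes in bicyclic extensions}\label{sec:bicyclic}

In this section $n$ is a power of a prime $p$ and $(k,A,e)$ is suitable for $n$, with $g=\dim A$. We produce Selmer classes by making ramified classes unramified in an extension, as in \cite{CS}. To keep the rank small we use the method of silent primes of Mazur and Rubin \cite{MRstab}.

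Put $W=A[n^2]$, with Weil pairing $\langle\,,\,\rangle$. Let $S$ consist of the infinite places, the places above $p$ and the places of bad reduction. By (S1) we have $A(k)[p]=0$. Hence, for every Galois $p$-extension $L/k$,
\[A(L)[p]=0\qquad\text{and}\qquad H^1(k,W)=H^1(L,W)^{\Gal(L/k)}.\]
For a finite set $\Sigma$ of places of $L$, let $\Sel^\Sigma(L)\subset H^1(L,W)$ be the group of classes that lie in the local Kummer image at all places outside $\Sigma$. We omit $\Sigma$ when it is empty. By Poitou-Tate duality \cite[Theorem~2.3.4]{MRkol}, the cokernel of
\begin{equation}\label{eq:PT}
\Sel^\Sigma(L)\longrightarrow\bigoplus_{w\in\Sigma}H^1(L_w,W)\big/\bigl(A(L_w)/n^2A(L_w)\bigr)
\end{equation}
is dual to the image of $\Sel(L)$ in $\bigoplus_{w\in\Sigma}H^1(L_w,W)$.

We call a place $x\notin S$ of $k$ \emph{free} if $G_{k_x}$ acts trivially on $W$ and all classes in $\Sel(k)$ are trivial at $x$. Each free place that we use comes with an embedding $\kbar\to\overline{k_x}$, an element $\tau_x$ generating tame inertia, and a Frobenius element $\varphi_x$. We have $H^1(k_x,W)=\Hom(G_{k_x},W)$, and the Kummer image consists of the $c$ with $c(\tau_x)=0$. We only evaluate such unramified classes at $\varphi_x$, so we may change $\varphi_x$ by inertia when convenient.

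By \eqref{eq:PT}, the map $\Sel^{\{x\}}(k)\to W$ given by $c\mapsto c(\tau_x)$ is surjective for free $x$. Consequently $\Sel^\Sigma(k)=\sum_{x\in\Sigma}\Sel^{\{x\}}(k)$ for a non-empty set $\Sigma$ of free places. If $x\neq y$ are free, $c\in\Sel^{\{x\}}(k)$ and $c'\in\Sel^{\{y\}}(k)$, then only $x$ and $y$ contribute to the reciprocity law for the Weil cup product of $c$ and $c'$. It follows that
\begin{equation}\label{eq:recip}
\langle c(\tau_x),c'(\varphi_x)\rangle\ \text{ and }\ \langle c'(\tau_y),c(\varphi_y)\rangle\ \text{ have the same order.}
\end{equation}

\begin{lemma}\label{lem:places}
For every $r\geq1$ there are disjoint sets $Q_1=\{v_1,\dots,v_r\}$ and $Q_2=\{u_1,\dots,u_r\}$ of free places with the following properties.
\begin{enumerate}
\item[(a)] Let $i<j$ and $c\in\Sel^{\{v_j\}}(k)$. If $j>i+1$, then $c(\varphi_{v_i})=0$. If $j=i+1$, then $c(\varphi_{v_i})=0$ only if $c(\tau_{v_j})=0$. The same holds with $u$ in place of $v$.
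\item[(b)] If $c\in\Sel^{Q_1}(k)$, then $c(\varphi_{u_i})=(\gamma-1)c(\tau_{v_i})$.
\item[(c)] If $c\in\Sel^{Q_2}(k)$ and $\gamma$ fixes $c(\tau_{u_i})$, then $c(\varphi_{v_i})=0$.
\end{enumerate}
In particular, if $c\in\Sel^{Q_1}(k)$ and all $c(\tau_{v_i})$ lie in $A[n]$, then $c$ is trivial at the places of $Q_2$, and likewise with $Q_1$ and $Q_2$ interchanged.
\end{lemma}

\begin{proof}
We choose $v_1,\dots,v_r,u_1,\dots,u_r$ in this order. Let $\Sigma$ be the set of places already chosen, and consider the finite Galois extension of $k$ cut out by $W$ and the classes in $\Sel^\Sigma(k)$. By Chebotarev's theorem we can choose the next place, with its embedding, so that on this extension
\[\varphi_{v_i}=\tau_{v_{i-1}},\qquad\text{respectively}\qquad\varphi_{u_i}=\gamma\tau_{v_i}\gamma^{-1}\tau_{v_i}^{-1}\tau_{u_{i-1}},\]
where $\tau_{v_0}=\tau_{u_0}=1$. These elements act trivially on $W$. A class $c\in\Sel^\Sigma(k)$ restricts to an equivariant homomorphism on $G_{k(W)}$, so
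\[c(\varphi_{v_i})=c(\tau_{v_{i-1}}),\qquad\text{respectively}\qquad c(\varphi_{u_i})=(\gamma-1)c(\tau_{v_i})+c(\tau_{u_{i-1}}).\]
This shows that the new place is free and proves (b).

For (a), let $w\in W$ and take $c_0\in\Sel^{\{v_i\}}(k)$ with $c_0(\tau_{v_i})=w$. Then $c_0(\varphi_{v_j})$ is $w$ if $j=i+1$ and is $0$ if $j>i+1$. Now apply \eqref{eq:recip} and let $w$ vary. The argument for the $u_i$ is the same.

For (c), write $c=\sum c_j$ with $c_j\in\Sel^{\{u_j\}}(k)$ and take the same $c_0$. By (b) and \eqref{eq:recip}, $\langle w,c_j(\varphi_{v_i})\rangle=1$ for $j\neq i$. For $j=i$ this root of unity has the same order as
\[\langle c(\tau_{u_i}),(\gamma-1)w\rangle=\langle(\gamma^{-1}-1)c(\tau_{u_i}),w\rangle=1,\]
where we use that $\gamma$ fixes $\mu_{n^2}$. The last assertion holds because $\gamma$ fixes $A[n]$.
\end{proof}

We call a place $\fq\notin S$ \emph{silent} if its Frobenius element in $k(A[n])/k$ is $\rho^{\pm1}$. Then $H^0(k_\fq,W)=0$, so $H^1(k_\fq,W)=0$ by local duality and the Euler characteristic formula.

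\begin{lemma}\label{lem:fields}
There is a cyclic extension $k_1/k$ of degree $n$ that is completely split at $S\cup Q_1$, totally ramified at $Q_2$, and otherwise ramified only at silent places. There is also such an extension $k_2/k$ with $Q_1$ and $Q_2$ interchanged.
\end{lemma}

\begin{proof}
Take a modulus $\fm$ supported on $S\cup Q_1$ and divisible by the conductor of $k(A[n])/k$, such that elements congruent to $1$ modulo $\fm$ are local $n$-th powers at $S\cup Q_1$. Choose a prime $\fq$ with Frobenius element $\rho$. Then choose a new prime $\fq'$ such that $\fq\fq'u_1\cdots u_r=(a)$ with $a\equiv1\bmod\fm$. By Artin reciprocity, $\fq'$ has Frobenius element $\rho^{-1}$. We put $k_1=k(a^{1/n})$.
\end{proof}

Let $K=k_1k_2$, so that $\Gal(K/k)\simeq(\ZZ/n)^2$. For $L\in\{k_1,k_2,K\}$, let $Q_L$ be the set of places in $Q_1\cup Q_2$ that ramify in $L$. The completions of $L$ above $x\in Q_L$ are totally ramified of degree $n$ over $k_x$. Every other place is split, or silent, or good and unramified. Therefore
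\begin{equation}\label{eq:descent}
\Sel(L)^{\Gal(L/k)}\subset\{c\in\Sel^{Q_L}(k):nc(\tau_x)=0\text{ for all }x\in Q_L\}.
\end{equation}
Let $\Sel_0(L)\subset\Sel(L)$ consist of the classes that are trivial at all places above $Q_L$. In the rest of this section, \emph{bounded} means bounded in terms of $k$, $A$ and $n$ only, and in particular independently of $r$.

\begin{lemma}\label{lem:bounded}
The following are bounded:
\begin{enumerate}
\item[(a)] the order of $\Sel_0(L)$, for $L\in\{k_1,k_2,K\}$;
\item[(b)] the rank of $A(K)$;
\item[(c)] the order of the image of $\Sel(k_j)$ in $\bigoplus_{w\mid Q_j}H^1(k_{j,w},W)$, for $j=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\Gamma=\Gal(L/k)$. The ring $(\ZZ/n^2)[\Gamma]$ is local, so by Nakayama's lemma, applied to the dual of $\Sel_0(L)$, it suffices to bound $\Sel_0(L)[p]^\Gamma$. By \eqref{eq:descent} an element of this group is a class $c\in\Sel^{Q_L}(k)$ killed by $p$. We claim that if $c(\tau_{v_1})=c(\tau_{u_1})=0$, then $c\in\Sel(k)$. This gives the bound $p^{4g}\,\#\Sel(k)$.

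Write $c=\sum_{x\in Q_L}c_x$ with $c_x\in\Sel^{\{x\}}(k)$. Suppose that $Q_1\subset Q_L$ and that $c$ is unramified at $v_1,\dots,v_i$, where $i<r$. At $v_i$ the class $c$ is unramified and becomes trivial in a totally ramified extension, so $c(\varphi_{v_i})=0$. The classes $c_{v_1},\dots,c_{v_i}$ lie in $\Sel(k)$, so they are trivial at $v_i$. By Lemma~\ref{lem:places}, so are the $c_{v_j}$ with $j>i+1$ and the $c_x$ with $x\in Q_2$. Hence $c_{v_{i+1}}(\varphi_{v_i})=0$, and Lemma~\ref{lem:places}(a) shows that $c$ is unramified at $v_{i+1}$. By induction $c$ is unramified on $Q_1$. The same argument applies to $Q_2$, which proves the claim.

(b) Let $\Lambda_L\subset A(L)$ be the group of points killed by the trace over each inertia group of $L/k$ at a place of $Q_L$. The group $\Gal(K/k)$ is the product of its inertia groups at $Q_1$ and $Q_2$, so
\[\operatorname{rank}A(K)=\operatorname{rank}A(k)+\operatorname{rank}\Lambda_{k_1}+\operatorname{rank}\Lambda_{k_2}+\operatorname{rank}\Lambda_K.\]
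Let $P\in\Lambda_L$ and let $w$ lie above $Q_L$. Inertia acts trivially on the reduction of $A$, so the reduction of $P$ at $w$ is killed by $n$. Since $W\subset A(L_w)$ and the kernel of reduction is $p$-divisible, we get $P\in nA(L_w)$. Thus the Kummer class of $nP$ in $H^1(L,W)$ lies in $\Sel_0(L)$. As $A(L)[p]=0$, this defines an injection $\Lambda_L/n\Lambda_L\to\Sel_0(L)$, and we apply (a).

(c) We take $j=1$, the other case being the same. Let $\sigma$ generate $\Gal(k_1/k)$. It fixes each place above $Q_2$ and acts trivially on the unramified classes there. So $\sigma-1$ maps $\Sel(k_1)$ into $\Sel_0(k_1)$, and by (a) the invariant classes have bounded index in $\Sel(k_1)$. By \eqref{eq:descent} and Lemma~\ref{lem:places}, the invariant classes are trivial above $Q_1$.
\end{proof}

\begin{prop}\label{prop:primepower}
If $r$ is large enough, then $\Sha(A/K)$ has an element of period $n$ and index divisible by $n^2$.
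\end{prop}

\begin{proof}
The pairing $e$ is admissible over $K$, and we apply Section~\ref{sec:pairings} over this field. For $x\in Q_1\cup Q_2$, let $K_x$ be the completion given by the chosen embedding. It is totally ramified of degree $n$ over $k_x$. We may assume that $\varphi_x\in G_{K_x}$, and $\tau_x^n$ generates the pro-$p$ tame inertia of $K_x$.

Let $\widetilde Q_j$ be the set of the $r$ places of $k_j$ above $Q_j$ given by the chosen embeddings. Consider the vectors $\alpha\in\ZZ^r$ for which there is a class
\[\eta_1\in\Sel^{\widetilde Q_1}(k_1)\quad\text{with}\quad\eta_1(\tau_{v_i})=\alpha_ib\text{ for all }i,\]
and the vectors $\beta\in\ZZ^r$ for which there is a class
\[\eta_2\in\Sel^{\widetilde Q_2}(k_2)\quad\text{with}\quad\eta_2(\tau_{u_i})=\beta_ib'\text{ for all }i.\]
By \eqref{eq:PT} and Lemma~\ref{lem:bounded}(c), these vectors form two subgroups of bounded index in $\ZZ^r$.

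We restrict $\eta_j$ to $K$ and let $\delta_j\in H^1(K,A[n])$ be its image under multiplication by $n$. Since $\eta_1(\tau_{v_i}^n)=\alpha_inb$, the class $\delta_1$ is unramified at $K_{v_i}$. Hence $\delta_1\in\Sel_n(A/K)$, and likewise $\delta_2\in\Sel_n(A/K)$. In \eqref{eq:f} for $\eta_1$ we can take the local class at $K_{v_i}$ to be a homomorphism with value $\alpha_inb$ on $\tau_{v_i}^n$, and all other local classes to be zero. Doing the same for $\eta_2$, we find that
\begin{equation}\label{eq:local}
f_{\eta_1}(s)=\sum_i\alpha_i\,\lambda_{v_i}\bigl(\omega(nb,s(\varphi_{v_i}))\bigr),\qquad
f_{\eta_2}(s)=\sum_i\beta_i\,\lambda_{u_i}\bigl(\omega(nb',s(\varphi_{u_i}))\bigr).
\end{equation}
Here $\lambda_x:\mu_n\to\frac1n\ZZ/\ZZ$ is an isomorphism that depends only on $K_x$ and $\tau_x$. In particular $f_{\eta_1}$ depends only on $\alpha$, and $f_{\eta_2}$ only on $\beta$. By Lemma~\ref{lem:bounded}(b) the group $A(K)/nA(K)$ is bounded. So there are subgroups $H_1,H_2\subset\ZZ^r$ of bounded index such that, for $\alpha\in H_1$ and $\beta\in H_2$, the classes $\eta_1,\eta_2$ exist and both $f_{\eta_1}$ and $f_{\eta_2}$ vanish on $\kappa(A(K))$.

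Next we compute the cross terms. The class $c=\cores_{k_1/k}(\eta_1)$ lies in $\Sel^{Q_1}(k)$, and $c(\tau_{v_i})=\alpha_ib$ because $v_i$ splits completely in $k_1$. The place $u_i$ is totally ramified in $k_1$ and $\eta_1$ is unramified there. Locally, therefore, $\eta_1$ is the restriction of an unramified class over $k_{u_i}$, and $c$ is $n$ times that class. With Lemma~\ref{lem:places}(b) this gives
\[\delta_1(\varphi_{u_i})=n\,\eta_1(\varphi_{u_i})=c(\varphi_{u_i})=\alpha_i(\gamma b-b).\]
The same argument, with Lemma~\ref{lem:places}(c) and $\gamma b'=b'$, gives $\delta_2(\varphi_{v_i})=0$. Substituting in \eqref{eq:local}, we obtain
\begin{equation}\label{eq:cross}
f_{\eta_1}(\delta_2)+f_{\eta_2}(\delta_1)=\sum_i\alpha_i\beta_i\,\lambda_{u_i}\bigl(\omega(nb',\gamma b-b)\bigr).
\end{equation}

By (S2), the coefficient of each $\alpha_i\beta_i$ has order $n$. So $n/p$ times \eqref{eq:cross} is a non-degenerate bilinear form on $(\ZZ/p)^r$. The images of $H_1$ and $H_2$ in this space have bounded codimension, so for large $r$ they are not orthogonal. We choose $\alpha\in H_1$ and $\beta\in H_2$ for which \eqref{eq:cross} has order $n$. Its left hand side equals
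\[f_{\eta_1+\eta_2}(\delta_1+\delta_2)-f_{\eta_1}(\delta_1)-f_{\eta_2}(\delta_2).\]
As $n$ is a prime power, one of these three terms has order $n$. Corollary~\ref{cor:obs} applies to the corresponding class $\eta_1+\eta_2$, $\eta_1$ or $\eta_2$.
\end{proof}

\section{Period and index}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $n,g\geq2$ and let $k_0$ be a number field. There are a finite extension $K/k_0$, a principally polarized abelian variety $A/K$ of dimension $g$, and an element $\xi\in\Sha(A/K)$ of period $n$ whose index is divisible by $n^2$. One can take $A$ to be geometrically simple, and one can also take it to be a product of elliptic curves.
\end{theorem}

\begin{proof}
Let $(k,A,e)$ be given by Proposition~\ref{prop:suitable}. For each prime $p\mid n$, let $n_p$ be the $p$-part of $n$. Proposition~\ref{prop:primepower} gives a Galois $p$-extension $K_p/k$ and $\xi_p\in\Sha(A/K_p)$ of period $n_p$ and index divisible by $n_p^2$. Let $K$ be the compositum of the $K_p$. The degree $[K:K_p]$ is prime to $p$, so $\xi_p$ keeps both properties over $K$. The sum $\xi=\sum\xi_p$ has period $n$, and any field that splits $\xi$ splits every $\xi_p$.
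\end{proof}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(a)] For every number field $k_0$ and every $n\geq2$, there is an abelian variety over $k_0$ whose Shafarevich-Tate group has an element of period $n$ and index divisible by $n^2$.
\item[(b)] Positive integers $P,I$ are the period and index of a product of two everywhere locally soluble genus one curves over some number field if and only if $P\mid I\mid P^2$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $X/K$ represent $\xi$ in Theorem~\ref{thm:main}. By Shapiro's lemma, its Weil restriction to $k_0$ is everywhere locally soluble and has period $n$. A point of the Weil restriction over $L$ is a point of $X$ over $L\otimes_{k_0}K$, and this gives a zero-cycle of degree $[L:k_0]$ on $X$.

(b) The index of a product divides the product of the indices, so the condition is necessary by Cassels' theorem. Conversely, let $P=n\geq2$ and $I=nd$ with $d\mid n$. Theorem~\ref{thm:main} gives $(\xi_1,\xi_2)\in\Sha((E_1\times E_2)/K)$ of period $n$ and index divisible by $n^2$. By Cassels' theorem, both $\xi_1$ and $\xi_2$ must have order $n$. The class $\xi'=(\xi_1,\frac nd\xi_2)$ has period $n$ and index dividing $nd$. If $L/K$ splits $\xi'$, then over $L$ the class $\xi_2$ has period, and hence index, dividing $n/d$. Thus $n^2$ divides $[L:K]\,n/d$, so $nd$ divides $[L:K]$.
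\end{proof}

One may wonder whether the index can grow with the dimension, as it does for the torsors in \cite{Cl}. The Brauer-Manin obstruction cannot cause this. The proof uses the action of multiplication maps on the Brauer group, as in \cite{CV,Cr}.

\begin{prop}\label{prop:upper}
Let $X$ be an everywhere locally soluble torsor of period $n$ under an abelian variety over a number field $k$. There is a family of local zero-cycles of degree $n^2\gcd(n-2,4)$ on $X$ that is orthogonal to $\Br(X)$.
\end{prop}

\begin{proof}
We describe $X$ by a cocycle with values in the $n$-torsion, as in the proof of Proposition~\ref{prop:obs}. For $N\equiv1\bmod n$, multiplication by $N$ is then a $k$-morphism $[N]:X\to X$, and these morphisms commute. The pullback $[N]^*$ acts as $N^i$ on $H^i(X_{\kbar},\mu_m)$ for every $m$. By the Hochschild-Serre spectral sequence, for $N,N'\equiv1\bmod n$ the operator $([N]^*-N)([N']^*-N'^2)$ maps $H^2(X,\mu_m)$ into the image of $H^2(k,\mu_m)$. Every element of $\Br(X)$ comes from some $H^2(X,\mu_m)$. So for an adelic point $x$, the family
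\[([N]_*-N)([N']_*-N'^2)\,x,\]
of degree $(N-1)(N'^2-1)$, is orthogonal to $\Br(X)$. Taking $N=1+n$ and $N'=1\pm n$ gives the degrees $n^2(n+2)$ and $n^2(n-2)$. We take an integral combination of these two families.
\end{proof}

\begin{remark}
The conjecture of Colliot-Th\'el\`ene, Sansuc, Kato and Saito on zero-cycles, in the form (E) of \cite{Wi}, would therefore imply that the index of an element of $\Sha$ of period $n$ divides $n^2$ if $n$ is odd, and divides $4n^2$ in all cases. Theorem~\ref{thm:main} would then be optimal for odd $n$ in every dimension $g\geq2$. We do not prove this upper bound on the index.
\end{remark}

\section{An example}

The fields in Theorem~\ref{thm:main} are not explicit, but Corollary~\ref{cor:obs} already applies to surfaces over $\QQ$. Consider the smooth projective curves of genus one given by
\[C_1:\ w^2=41(t^4-12t^2+4),\qquad C_2:\ w^2=(13u^2+1312)(u^2+101).\]
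We show that both are everywhere locally soluble and that $C_1\times C_2$ has period $2$ and index $4$. In other words, every number field over which both curves have a point has degree divisible by $4$.

Both curves have real points, and they have local points at all primes of good reduction. The bad primes of $C_1$ are among $2$ and $41$, where we can take $t=0$ and $t=2+\sqrt2$ respectively. The bad primes of $C_2$ are among $2$, $13$, $41$ and $101$, where we can take $u=1/2$, $0$, $3$ and $\infty$ respectively.

Let $E_i$ be the jacobian of $C_i$ and let $\delta_i\in\Sel_2(E_i/\QQ)$ represent $C_i$. The formulas
\[x=41\Bigl(\frac{2-t^2}{2t}\Bigr)^2,\qquad x-82=\Bigl(\frac w{2t}\Bigr)^2,\qquad x+82=41\Bigl(\frac{2+t^2}{2t}\Bigr)^2\]
exhibit $C_1$ as a $2$-covering of
\[E_1:\ y^2=x^3-82^2x,\]
and we take $\delta_1$ to be its class. Let $\pi_1:E_1[2]\to\mu_2$ be the Weil pairing with $(0,0)$. Then $\pi_1\kappa$ is the usual map given by the $x$-coordinate modulo squares, and $\pi_1\delta_1=41$. Each of the forms $4a^2+b^2+8c^2$ and $4a^2+b^2+32c^2$ represents $41$ exactly $8$ times. By Tunnell's theorem \cite{Tu}, $82$ is not a congruent number. Hence $E_1(\QQ)=E_1[2]$ and
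\[\pi_1\kappa(E_1(\QQ))=\{\pm1,\pm82\}\subset\QQ^*/\QQ^{*2}.\]

On $C_2$, put $h_1=13u^2+1312$ and $h_2=u^2+101$, so that
\[h_1h_2=w^2,\qquad 13h_2-h_1=1.\]
The two functions define the same class $h\in H^1(C_2,\mu_2)$. Let $F$ be a finite extension of $\QQ_v$ and $R\in C_2(F)$. We claim that $h(R)\in F^*/F^{*2}$ has the following properties.
\begin{enumerate}
\item[(i)] It is trivial if $v=\infty$, and it has even valuation if $v$ is finite.
\item[(ii)] It equals $13$ if $v=2$ or $v=41$.
\end{enumerate}
By continuity we may assume that $u$ is finite and $uw\neq0$. The real case is clear. If $v$ is finite and $u$ is integral, then $h_1$ or $h_2$ is a unit. If $u$ is not integral, then $h_2$ has the valuation of $u^2$. This proves (i). For (ii), recall that $1+z$ is a square if $|z|<|4|$, and note that $1312=2^5\cdot41$. If $|u^2|>|328|$, then $h_1/13u^2$ is a square. Otherwise $|u^2|\leq|328|<|4|$, so $h_2/101$ is a square, and $13\cdot101=1+1312$ is a square too.

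Each $\delta_i$ lifts to a class $\eta_i\in H^1(\QQ,E_i[4])$. Indeed, the obstruction is an everywhere locally trivial element of $H^2(\QQ,E_i[2])$. Such elements vanish by Poitou-Tate duality and Chebotarev's theorem, because $E_i$ has a rational point of order $2$ and so the Galois action on $E_i[2]$ is cyclic. Let $\theta_2\in H^1(C_2,E_2[2])$ be the class attached to $\eta_2$ in the proof of Proposition~\ref{prop:obs}. Geometrically it is the class of multiplication by $2$. Hence there are an equivariant homomorphism $\pi_2:E_2[2]\to\mu_2$ and a constant $d\in\QQ^*$ such that $\pi_2\theta_2=d\cdot h$. By \eqref{eq:theta},
\[\pi_2\kappa(P)=h(R+P)/h(R)\qquad\text{for }P\in E_2(F),\ R\in C_2(F).\]
So $\pi_2\kappa(P)$ is trivial for $v=2,41,\infty$ and has even valuation for all other $v$. For those other $v$, the values of $\pi_1\kappa$ also have even valuation, since $E_1$ has good reduction.

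We now take $A=E_1\times E_2$ and $n=2$. Let $e((P_1,P_2),(P_1',P_2'))$ be $-1$ if $\pi_1(P_1)=\pi_2(P_2')=-1$, and $1$ otherwise. The local cup product is then the Hilbert symbol of the images under $\pi_1$ and $\pi_2$, so the previous paragraph shows that $e$ is admissible.

Let $\eta=(\eta_1,\eta_2)$ and $s=(s_1,s_2)\in\Sel_2(A/\QQ)$. The class $\pi_2s_2\in\QQ^*/\QQ^{*2}$ is positive and has even valuation everywhere, so it is trivial. The class $a=\pi_1s_1$ lies in the group generated by $-1$, $2$ and $41$. Choose points $R_v\in C_2(\QQ_v)$. Writing \eqref{eq:f} multiplicatively, and using (i), (ii) and the product formula, we get
\[f_\eta(s)=\prod_v(a,d\cdot h(R_v))_v=(a,13)_2\,(a,13)_{41}=\Bigl(\frac a{13}\Bigr).\]
The numbers $-1$ and $82$ are squares modulo $13$, but $41$ is not. So $f_\eta$ is trivial on $\kappa(A(\QQ))$ and non-trivial on $(\delta_1,\delta_2)$. By Corollary~\ref{cor:obs}, the surface $C_1\times C_2$ has period $2$ and index divisible by $4$. Each curve has a point over a quadratic field, so the index is exactly $4$.

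\end{document}
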